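\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{The patterns of non-tame local cohomology in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

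\begin{abstract}
We determine the sets of negative degrees in which local cohomology with
respect to the irrelevant ideal can be nonzero when the base ring is a
Noetherian local ring of dimension three. All these sets occur over the
polynomial ring in three variables. The set of primes is one of them.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent Let $R=\bigoplus_{n\ge0}R_n$ be a standard graded Noetherian ring
and $M$ a finitely generated graded $R$-module. We call
\[
\Sigma^i(M)=\{n\ge1 : H^i_{R_+}(M)_{-n}\ne0\}
\]
a nonvanishing set over $R_0$. The tameness problem of Brodmann and Hellus
\cite{BrHe} asks whether these sets are always finite or cofinite. For $R_0$
local of dimension at most $2$ they are; see the survey \cite{Br}. Cutkosky
and Herzog \cite{CH} found an example with $\dim R_0=3$ in which the set
eventually consists of the even numbers. Chardin, Cutkosky, Herzog and
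Srinivasan \cite{CCHS} obtained the same pattern with $M=R$. They also gave a
non-periodic pattern, with $\dim R_0=4$ and in certain positive
characteristics. Conditions for tameness in codimension $3$ are studied in
\cite{BrJ}. We know of no earlier non-periodic nonvanishing set over a base
ring of dimension $3$.

Here we find all nonvanishing sets over $3$-dimensional Noetherian local
rings, with no further hypothesis on the ring. They are the sets
$\{n:\Ker C_n\ne0\}$, where $C_n$ is a sequence of matrices over the residue
field $k$ that can be written down with $O(\log n)$ bits of memory
(Theorem~\ref{classification}). Each of them occurs over $k[x_1,x_2,x_3]$,
and the lengths of the components can be prescribed as well
(Theorem~\ref{main}). It follows that any nonvanishing set of a bigraded
module, in any number of variables, already occurs over three variables.

The index $i$ and the dimension of $M$ depend on the pattern, whereas the
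ring of \cite{CH} has dimension $4$. In the last section we show that in
characteristic $0$ a bigraded construction of dimension $4$ like theirs can
only give an eventually periodic set.

\section{A bigraded module with prescribed local cohomology}

Throughout, $k$ is an arbitrary field and $n$ is a positive integer. For a
ring $A$ we give $A[y]=A[y_1,\dots,y_s]$ the standard grading and put
$Q=(y_1,\dots,y_s)$. If $A=k[x_1,\dots,x_r]$, then $A[y]$ is bigraded by
$\deg x_i=(1,0)$ and $\deg y_j=(0,1)$, and for a bigraded module we write
$M_n=\bigoplus_mM_{(m,n)}$. The (graded) maximal ideal of the base ring is
denoted by $\mm$, and length by $\ell$.

We say that a quantity depending on $n$, and on some integers bounded by a
polynomial in $n$, is computable in \emph{logarithmic space} if a
deterministic Turing machine computes it from the binary expansions of these
numbers using $O(\log(n+1))$ tape cells. A sequence of matrices $C_n$ over a
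ring is \emph{uniform} if all entries lie in one finite set, the numbers of
rows and columns are bounded by a polynomial in $n$, and these numbers and
the $(a,b)$ entry of $C_n$ are computable in logarithmic space. A
\emph{nullity function} over $k$ is a function
\[
f(n)=\dim_k\Ker C_n,
\]
where $C_n$ is a uniform sequence over $k$. Zero matrices show that every
polynomially bounded function with values in $\ZZ_{\ge0}$ which is computable
in logarithmic space is a nullity function. Changing finitely many values of
a nullity function gives another one.

\begin{Theorem}\label{main}
Let $f$ be a nullity function over $k$, and let $R_0=k[x_1,x_2,x_3]$. For a
suitable $s$ there exist
\begin{enumerate}
\item a finitely generated bigraded $R_0[y]$-module $N$ with
$H^2_\mm(N_n)\cong k^{f(n)}$ for all $n\ge1$;
\item a finitely generated bigraded $R_0[y]$-module $M$ with
$H^{s-2}_Q(M)_{-n}\cong k^{f(n)}$ for all $n\ge1$;
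\item if $k$ is algebraically closed, a standard graded Noetherian normal
domain $R$ with degree zero part $R_0$, and an integer $b$, with
$H^{s-3}_{R_+}(R)_{b-n}\cong k^{f(n)}$ for all $n\ge1$.
\end{enumerate}
\end{Theorem}

No other patterns are possible.

\begin{Theorem}\label{classification}
For a set $\Sigma$ of positive integers the following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma=\{n:f(n)\ne0\}$ for a nullity function $f$ over $k$.
\item[(b)] $\Sigma$ is a nonvanishing set of a finitely generated bigraded
module over a ring $k[x_1,x_2,x_3][y]$.
\item[(c)] $\Sigma$ is a nonvanishing set of a finitely generated bigraded
module over a ring $k[x_1,\dots,x_r][y]$, for some $r$.
\item[(d)] $\Sigma$ is a nonvanishing set over some Noetherian local ring of
dimension at most $3$ with residue field $k$.
\end{enumerate}
\end{Theorem}

Theorem~\ref{main} gives (a)$\Rightarrow$(b). Clearly (b) implies (c), and it
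implies (d) by localization at $\mm$. We prove (c)$\Rightarrow$(a) in
Section~3 and (d)$\Rightarrow$(a) in Section~4. The present section contains
the proof of Theorem~\ref{main}(1).

Let $B$ be a standard graded $k$-algebra and $V$ a finitely generated graded
$B$-module. We call a graded subspace $W\subset V$ \emph{admissible} if
$LW\subset W$ for some subspace $L\subset B_1$ such that $B$ is finite over
$k[L]$. Graded submodules are admissible, and so are inverse images of
admissible subspaces under graded $B$-linear maps.

The next construction uses the module which Klyachko \cite{Kl} attaches to
three filtrations of a vector space. It is finitely generated away from
$\mm$ because only two of the filtrations are visible on each chart.

\begin{Proposition}\label{three}
Let $W_1,\dots,W_r\subset V$ be admissible. Then there is a finitely
generated bigraded module $N$ over a ring $k[x_1,x_2,x_3][y]$ such that, for
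all $n$, the module $H^2_\mm(N_n)$ is killed by $\mm$ and is isomorphic to
$(W_1\cap\dots\cap W_r)_n$.
\end{Proposition}

\begin{proof}
Choose $L_j$ for $W_j$ as in the definition. Put $W=\prod W_j\subset V^r$ and
$L=\prod L_j\subset (B_1)^r$, and let $\Delta\subset V^r$ and
$D\subset (B_1)^r$ be the diagonals. In $U=V^r\oplus V^r$ consider
\[
U_1=W\oplus0,\qquad U_2=0\oplus\Delta,\qquad U_3=\{(v,v):v\in V^r\}.
\]
Any two of these meet in $0$, and
\begin{equation}\label{relations}
\Ker(U_1\oplus U_2\oplus U_3\to U)\cong W\cap\Delta\cong W_1\cap\dots\cap W_r.
\end{equation}
The space $(B_1)^{2r}$ acts componentwise on $U$ by commuting operators. Let
\[
K_1=\{(a,a):a\in D\},\qquad K_2=\{(a,a):a\in L\},\qquad K_3=L\oplus D.
\]
Then $K_iU_j\subset U_j$ for $j\ne i$, and $U$ is finitely generated over the
algebra of operators generated by any one $K_i$.

For $a\in\ZZ$ let $U_i(a)$ be $0$, $U_i$ or $U$ according as $a<0$, $a=0$ or
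$a>0$, and set
\[
N'=\bigoplus_{a\in\ZZ^3}\bigl(U_1(a_1)\cap U_2(a_2)\cap U_3(a_3)\bigr)x^a
\ \subset\ U[x_1,x_2,x_3].
\]
Let the variables $y$ act on $U[x_1,x_2,x_3]$ as the operators $x_i\kappa$,
where $i=1,2,3$ and $\kappa$ runs through a basis of $K_i$. These operators
preserve $N'$. If $U_nx^a$ is given the bidegree $(a_1+a_2+a_3-n,n)$, where
$U_n$ now denotes the component of degree $n$, they have bidegree $(0,1)$.
With $S=k[x_1,x_2,x_3][y]$, the module $U[x_1,x_2,x_3]_{x_i}$ is finitely
generated over $S_{x_i}$, and hence so is $N'_{x_i}$. Thus there is a finitely
generated bigraded submodule $N\subset N'$ with $N_{x_i}=N'_{x_i}$ for all
$i$. In particular $H^2_\mm(N)=H^2_\mm(N')$.

By the \v Cech complex, the part of $H^2_\mm(N')$ of $x$-multidegree $a$ is
the middle homology of
\[
\bigoplus_{i<j}U_i(a_i)\cap U_j(a_j)\longrightarrow\bigoplus_iU_i(a_i)
\longrightarrow U.
\]
If one of three subspaces of $U$ is $0$ or $U$, every relation
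$u_1+u_2+u_3=0$ between their elements is a sum of relations with two terms.
So the homology vanishes for $a\ne0$. For $a=0$ it is (\ref{relations}).
\end{proof}

\begin{Example}\label{squares}
Suppose that $k$ has characteristic $0$. Let
$B_n=k[\varepsilon]/(\varepsilon^3)\otimes k[u,v]_n$ for $n\ge1$, and $V=B_+$.
Let $W_1$ be the part of positive degree of the subalgebra
$k[(1+\varepsilon)u,(1-\varepsilon^2/2)v]$, and let $W_2$ consist of the
elements in which $\varepsilon^2$ does not occur. Both are admissible. A basis
of $(W_1)_n$ is
\[
\Bigl(1+a\varepsilon+\frac{a^2-n}{2}\,\varepsilon^2\Bigr)u^av^{n-a},
\qquad 0\le a\le n.
\]
So $H^2_\mm(N_n)$ is $k$ if $n$ is a square and $0$ otherwise. The $N_n$ are
torsion-free of rank linear in $n$, so $\dim N=5$.
\end{Example}

A degree preserving $k$-linear map $V'\to V''$ of finitely generated graded
$B$-modules will be called \emph{definable} if, for some finitely generated
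graded $V'''$, a finite intersection of admissible subspaces of
$V'\oplus V''\oplus V'''$ projects isomorphically onto its graph. Graded
$B$-linear maps are definable, and so is the inverse of a bijective definable
map. Sums and composites of definable maps are definable, as one sees by
adding the intermediate values to the coordinates in $V'''$. Hence so are
matrices of definable maps. Setting the coordinate in $V''$ equal to zero
shows that the kernel of a definable map is isomorphic, as a graded vector
space, to a finite intersection of admissible subspaces.

From now on let
\[
B_n=\bigotimes_{j=1}^rk[u_j,v_j]_{6n},\qquad V=B_+ .
\]
We write $e_c$, for $c\in\{0,\dots,6n\}^r$, for the monomial of $B_n$ in which
$u_j$ has exponent $c_j$. Let $\sigma_j^\pm\colon V\to V$ be the linear map
which replaces $c_j$ by $c_j\pm1$, and which kills $e_c$ if the result is out
of range.

\begin{Lemma}\label{shifts}
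The maps $\sigma_j^+$ and $\sigma_j^-$ are definable.
\end{Lemma}

\begin{proof}
By symmetry it is enough to treat $\sigma_j^-$. Write $u=u_j$ and $v=v_j$. Let
$W'$ and $W''$ be the subspaces of $V$ obtained by replacing the $j$th tensor
factor by the part of degree $6n$ of $k[v,u(u-v)]$ and of $k[v,u^2(u-v)]$
respectively. They are admissible. Indeed, replace the $j$th factor of $B_1$
by the span of $v^6$ and $u^3(u-v)^3$, respectively of $v^6$ and
$u^4(u-v)^2$. The resulting space $L$ has no base point on $(\PP^1)^r$, so $B$
is finite over $k[L]$.

We have $k[u^2-u]\cap k[u^3-u^2]=k$, by the following argument of Beals,
Wetherell and Zieve \cite{BWZ}. If $h$ were a nonconstant element, the first
ring would force $h-h(0)$ to vanish to the same positive order at $0$ and at
$1$. The second would force the order at $0$ to be twice the order at $1$.
It follows that $W'\cap W''$ is spanned by the $e_c$ with $c_j=0$.

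Let $V'''$ be the $B$-module obtained from $V$ by replacing the $j$th factor
by $k[u,v]_{6n-1}$. Then $\psi=\sigma_j^-\varphi$ if and only if there is
$\eta\in V'''$ with $\psi=v\eta$ and $\varphi-u\eta\in W'\cap W''$. Such an
$\eta$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $f(n)=\dim\Ker C_n$ and put $m=6n$. By Proposition~\ref{three} it
suffices to find, for some $r$, a definable map whose kernel in degree $n$ is
isomorphic to $\Ker C_n$. After taking the direct sum with an identity matrix
and adding zero rows, we may assume that for a fixed $d$ the rows of $C_n$ are
indexed by $a\in\{0,\dots,m\}^{d+1}$ and the columns by $b\in\{0,\dots,m\}^d$.

We use the standard description of logarithmic space by multihead automata
\cite{Ha}. It says that such a computation can be carried out by a
deterministic program, independent of $m$, with a finite set $Z$ of states and
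finitely many counters with values in $\{0,\dots,m\}$. Each step changes a
counter by $\pm1$, or tests whether it equals $0$ or $m$. (The tape is cut
into a bounded number of blocks of $\lfloor\log_2m\rfloor$ bits. Each block is
kept in a counter, and its bits are reached by halving and doubling. The
program finds $m$, and so $n$, by counting.)

We thus have a program with the following property. Started in a state $q_0$,
with $(a,b)$ in its first $2d+1$ counters and $0$ in the others, it halts with
$a$ restored, in a state $q$ whose label $\lambda_q\in k$ is the $(a,b)$ entry
of $C_n$. Put $\lambda_q=0$ for the states which are not halting. No
configuration is repeated in such a run, so it has fewer than $(m+1)^e$ steps
for a fixed $e$. We add $e$ counters, to serve as a clock, and let $r$ be the
total number of counters.

The maps $\sigma_j^\pm$ are nilpotent in each degree. By Lemma~\ref{shifts}
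the maps
\[
\pi_j=1-\sigma_j^+\sigma_j^-,\qquad \pi_j'=1-\sigma_j^-\sigma_j^+,\qquad
\rho_j=\pi_j(1-\sigma_j^-)^{-1}
\]
are definable. The first two project onto the span of the $e_c$ with $c_j=0$
and with $c_j=m$. The third resets $c_j$ to $0$. The monomial basis of
$(V^Z)_n$ is the set of configurations. Hence the map $T\colon V^Z\to V^Z$
which performs one step of the program, and kills configurations with no
successor, is definable. So is
\[
\nu=\sum_j\sigma_j^+\prod_{l<j}\rho_l\pi'_l,
\]
where $j$ and $l$ run through the clock counters. The map $\nu$ adds $1$ to
the clock, read as a number in base $m+1$, and kills its largest value. It
commutes with $T$ and is nilpotent in each degree. Therefore $1-\nu T$ is
bijective, with definable inverse $\sum_{t\ge0}\nu^tT^t$.

Let $\iota\colon V\to V^Z$ be the inclusion at $q_0$, let
$\lambda=(\lambda_q)\colon V^Z\to V$, and let $J$ be the set of counters
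holding $a$. The definable map
\[
\Phi=\Bigl(\prod_{j\notin J}\rho_j\Bigr)\,\lambda\,(1-\nu T)^{-1}\,\iota\,
\prod_{j\in J}(1-\sigma_j^+)^{-1}
\]
sends $e_{(0,b,0)}$ to $\sum_a(C_n)_{ab}\,e_{(a,0,0)}$. Let $\pi$ be the
product of the $\pi_j$ over all counters not holding $b$. Then the kernel of
$(1-\pi,\Phi)\colon V\to V^2$ in degree $n$ is isomorphic to $\Ker C_n$.
\end{proof}

\section{Non-tame cohomology modules over three variables}

To pass to local cohomology with respect to $Q$ we need a form of the duality
of \cite{HR} and \cite[Section~1]{CCHS}.

\begin{Lemma}\label{duality}
Let $A$ be Noetherian, let $F$ be a resolution of a graded $A[y]$-module $M$
by finitely generated graded free modules, and let
$G^j=\Hom_{A[y]}(F_j,A[y](-s))$. Then
\[
H^{s-j}_Q(M)_{-n}\cong H_j\bigl(\Hom_A(G^\bullet_n,A)\bigr).
\]
\end{Lemma}

\begin{proof}
As $H^i_Q(A[y])=0$ for $i\ne s$, we have $H_Q^{s-j}(M)\cong H_j(H^s_Q(F))$.
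The natural pairing $H^s_Q(F_j)_{-n}\times G^j_n\to H^s_Q(A[y])_{-s}=A$ is
perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2) and (3)]
Let $N$ be as in (1). Adjoin six more variables $y_j$, acting as zero on $N$.
Then $s\ge6$, and $N$ has grade at least $6$ over $S=R_0[y]$. Let $P_\bullet$
be a bigraded free resolution of $N$. The modules $F_j=\Hom_S(P_{3-j},S(-s))$,
for $0\le j\le3$, form a free resolution of $M=\Coker(F_1\to F_0)$. By
Lemma~\ref{duality} and graded local duality,
\[
H^{s-2}_Q(M)_{-n}\cong\Ext^1_{R_0}(N_n,R_0)\cong k^{f(n)}.
\]
This proves (2).

For (3) we use a Bourbaki sequence, as Evans and Griffith do in \cite{EG}.
Adding a free summand, we may assume that $M$ has rank $\rho\ge2$. It has
projective dimension at most $3$ and is locally free off the support of $N$.
So $\widetilde M$ is locally free on an open set $X\subset\Proj S$ whose
complement has codimension at least $6$. For $a\gg0$ choose a finite
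dimensional space $E'\subset M_{a-1}$ which generates $\widetilde M(a-1)$.
Then $E=\sum y_jE'+\sum x_iy_jE'$ maps onto the space of first order jets of
$\widetilde M(a)$ at every closed point of $X$.

Among the first order jets of $\rho\times(\rho-1)$ matrices at a point, those
of rank at most $\rho-3$ have codimension at least $6$. Those which have rank
$\rho-2$ and are not transverse to the locus of that rank have codimension
$2+(\dim X-1)>\dim X$. Let $\psi\colon S(-a)^{\rho-1}\to M$ be given by
general elements of $E$. By this count, the scheme defined on $X$ by the
maximal minors of $\psi$ is smooth of codimension $2$ outside a closed set of
codimension at least $6$ in $X$. In particular $\psi$ is injective.

The module $\Coker\psi$ has projective dimension at most $3$, so its
associated primes lie in $X$. There it has projective dimension at most $1$
and is free in codimension $1$. Thus it is torsion-free of rank one, and we
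get an exact sequence
\[
0\to S(-a)^{\rho-1}\to M\to I(b)\to0
\]
with $I$ a graded ideal of height at least $2$. Taking determinants shows that
$b-(\rho-1)a$ does not depend on $a$. So for large $a$ we have $M_{-b}=0$, and
hence $I_0=0$.

Let $R=S/I$. By the Hilbert--Burch theorem, $I$ agrees on $X$ with the ideal
of maximal minors of $\psi$. Hence $R$ is regular at all primes of height at
most $5$ in $S$ which contain $I$. At the other primes it has depth at least
$2$, since its projective dimension over $S$ is at most $4$. Therefore $R$ is
normal. It is a domain, because its idempotents lie in $R_0$. Finally
\[
H^{s-3}_Q(R)_{b-n}\cong H^{s-2}_Q(I)_{b-n}\cong H^{s-2}_Q(M)_{-n}.\qedhere
\]
\end{proof}

Trial division works in logarithmic space, so we obtain, for instance, the
following.

\begin{Corollary}
Over any field $k$ there are a finitely generated bigraded module $M$ over a
ring $k[x_1,x_2,x_3][y]$ and an integer $i$ such that for all $n\ge1$
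\[
H^i_Q(M)_{-n}\cong\begin{cases}k&\text{if $n$ is prime,}\\
0&\text{otherwise.}\end{cases}
\]
\end{Corollary}

\section{Bigraded modules in any number of variables}

For the converse statements we must show that the length of the homology of a
uniform complex is a nullity function. We first recall some tools from
parallel linear algebra.

Let $\Lambda$ be a commutative ring. Consider a family of elements
$c(n,a)\in\Lambda$, where $a$ is a tuple of fixed length of integers bounded
by a polynomial in $n$. We call it a \emph{path family} if there is a uniform
sequence $E_n$ of weighted adjacency matrices of acyclic directed graphs such
that $c(n,a)$ is an entry of $(1-E_n)^{-1}$, in a position computable in
logarithmic space. In other words, $c(n,a)$ is the sum of the weights of the
paths between two vertices.

\begin{enumerate}
\item[(P1)] Sums and products of polynomially many members of a path family
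form path families, and so do the entries of products of polynomially many
matrices made from it. To see this, replace each edge of the evident graph by
a copy of the graph which computes its weight.

\item[(P2)] The same holds for determinants of polynomial size. Indeed, by
Mahajan and Vinay \cite{MV}, the $q\times q$ determinant is a path sum in an
acyclic graph, constructible in space $O(\log q)$, whose weights are matrix
entries or $\pm1$.

\item[(P3)] The coefficients of a path family over $\Lambda[t]$ form a path
family over $\Lambda$. For this, record at each vertex the degree accumulated
so far.

\item[(P4)] If $p$ is prime, $\Lambda=\ZZ/p^e$, and
$\chi\colon\Lambda\to\Lambda$ is any map, then $\chi\circ c$ is a path family
whenever $c$ is. The argument is that of \cite{BDHM}. We may assume that the
graph is layered and, replacing weights by parallel edges, that $c$ is the
residue of a number $\tilde c$ of paths. For fixed $j$, the number
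$\binom{\tilde c}j$ counts lexicographically increasing $j$-tuples of paths.
These are the paths in a graph whose vertices record $j$ vertices of one
layer, and which consecutive paths have already separated. The difference
operator is nilpotent on maps $\Lambda\to\Lambda$, so Newton's formula writes
$\chi(c)$ as a fixed finite linear combination of the $\binom{\tilde c}j$.

\item[(P5)] If $c(n,j,a)$ is a path family over $k$, then the number of $j$
such that $c(n,j,a)=0$ for all $a$ is a nullity function. Indeed, let
$c(n,j,a)$ be the $(\alpha,\beta)$ entry of $(1-E_n)^{-1}$. Take scalar
unknowns $z_j$ and vector unknowns $w_{j,a}$, and impose
$(1-E_n)w_{j,a}=z_je_\beta$ and $(w_{j,a})_\alpha=0$.
\end{enumerate}

For a matrix $C$ with $q_1$ rows and $q_2$ columns, put $q=q_1+q_2$ and
\[
D(C)=\operatorname{diag}(1,t,\dots,t^{q-1})
\begin{pmatrix}0&C\\ C^{\mathsf T}&0\end{pmatrix},
\]
where $t$ is a new variable. Mulmuley \cite{Mu} proved that, over any field,
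the multiplicity of $0$ as a root of $\det(\lambda-D(C))$ is
$q-\rank D(C)=q-2\rank C$.

If $k$ has characteristic $p>0$, let $W_k$ be its Cohen ring. The rings
$W_k/p^e$ below are needed only for base rings which contain no field.

\begin{Lemma}\label{closure}
{\rm(1)} Let $g$ be a nullity function over $k$, and let $P$ be a polynomially
bounded function with values in $\ZZ_{\ge0}$ which is computable in
logarithmic space. Then $\max(g-P,0)$ is a nullity function.

{\rm(2)} Let $\Lambda$ be $k$ or $W_k/p^e$, and let $\alpha_n,\beta_n$ be
uniform sequences over $\Lambda$ with $\alpha_n\beta_n=0$. Then
$\ell(\Ker\alpha_n/\im\beta_n)$ is a nullity function over $k$.
\end{Lemma}

\begin{proof}
(1) Let $g(n)=\dim\Ker C_n$. By Mulmuley's theorem, $g(n)\ge j$ if and only if
the coefficient of $\lambda^at^b$ in $\det(\lambda-D(C_n))$ vanishes for all
$a<q_1-q_2+2j$ and all $b$. These coefficients form a path family by (P2) and
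(P3). Apply (P5), with $P(n)<j\le q_2$.

(2) The length in question is $\ell(\Ker(\alpha_n\oplus\beta_n))$ minus the
length of the source of $\beta_n$. By (1) it remains to show that
$\ell(\Ker C_n)$ is a nullity function when $C_n$ is uniform over $W_k/p^e$.

We first change the ring. Over a local ring with maximal ideal $(p)$ and
$p^e=0\ne p^{e-1}$, every matrix is equivalent to a diagonal one with powers
of $p$ on the diagonal. So homomorphisms between such rings preserve the
lengths of kernels and images, and we may assume that $k$ is perfect. Every
entry is then a sum $\sum_{j<e}p^j[a_j]^{p^e}$, where $[a_j]$ is a
Teichm\"uller representative. Here $[a_j]$ may be replaced by any lift of
$a_j$. The finitely many $a_j$ which occur generate a field which is
separable, of degree $d$ say, over a rational function field
$\FF_p(t_1,\dots,t_\tau)$. Put $\Gamma=(\ZZ/p^e)[t_1,\dots,t_\tau]$. By
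Hensel's lemma this field lifts to a local subring of $W_k/p^e$, free of rank
$d$ over $\Gamma_{(p)}$ and with maximal ideal $(p)$. This subring contains
all the entries. Replace each entry by its $d\times d$ matrix and clear a
common denominator. We obtain a uniform sequence over $\Gamma$, and lengths,
now taken over $\Gamma_{(p)}$, are multiplied by $d$.

We claim that if the entries of matrices $C_n$ form a path family over
$\Gamma$, then the indicators of the conditions $\ell(\im C_n)=j$ form a path
family over $\FF_p$. Granting this, (P1) shows that the indicators of
$\ell(\Ker C_n)<j$, for the original matrices and $1\le j\le eq_2$, form a
path family. Then (P5) finishes the proof.

We prove the claim by induction on $e$, for all $\tau$, the case $e=0$ being
trivial. Let $D=D(C_n)$, and count $t$ among the variables of $\Gamma$. Then
$\ell(\im D)=2\ell(\im C_n)$. Write $\det(\lambda-D)=\sum\chi_j\lambda^j$, let
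$\nu$ be the least $j$ with $\chi_j\not\equiv0\pmod p$, and put
$h(\lambda)=\sum_{j\ge\nu}\chi_j\lambda^{j-\nu}$. By (P1)--(P4) the indicators
of $\nu=j$ form a path family, and so do the entries of $Dh(D)^e$.

By Fitting's lemma over $\Gamma_{(p)}$ we have $D=D_0\oplus D_1$, with $D_0$
nilpotent of size $\nu$ and $D_1$ invertible. Mulmuley's theorem gives
$D_0\equiv0\pmod p$. Modulo $p$, the polynomial $h$ is the characteristic
polynomial of $D_1$. So $h(D_1)^e=0$, while $h(D_0)$ is invertible. Hence
$Dh(D)^e$ has the same image as $D_0$, and equals $pC'_n$ for a matrix $C'_n$
over $\Gamma/p^{e-1}$. The entries of $C_n'$ form a path family, by (P3), (P4)
and (P1). Since
\[
2\ell(\im C_n)=e(q-\nu)+\ell(\im C'_n),
\]
the claim follows from the induction hypothesis and (P1).
\end{proof}

We can now prove (c)$\Rightarrow$(a) of Theorem~\ref{classification}. The
second assertion below shows that the class of functions in
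Theorem~\ref{main}(2) cannot be enlarged.

\begin{Proposition}
Let $M$ be a finitely generated bigraded module over $k[x_1,\dots,x_r][y]$.
Then $\Sigma^i(M)$ is the support of a nullity function. If all
$H^i_Q(M)_{-n}$ have finite length, then $n\mapsto\dim_kH^i_Q(M)_{-n}$ is a
nullity function.
\end{Proposition}

\begin{proof}
By Lemma~\ref{duality}, $H=H^i_Q(M)_{-n}$ is the homology of a three-term
complex of graded free $k[x]$-modules. Their ranks are polynomially bounded.
The degrees of the basis elements and of the matrix entries are bounded
independently of $n$. For any polynomial $\delta$ with positive integer
coefficients, the part of this complex of degree at most $\delta(n)$ is given
in the monomial bases by uniform matrices. Indeed, their entries are
coefficients of the entries of a fixed resolution of $M$. By
Lemma~\ref{closure}, $\dim H_{\le\delta(n)}$ is a nullity function.

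By Hermann's theorem (\cite{He}, see also \cite[Section~3]{As}), the solutions
of $q$ homogeneous linear equations over $k[x]$, with coefficients of degree
at most $d$, are generated by solutions of degree at most $(2qd)^{2^r}$. As
$r$ is fixed, $H$ is generated in degrees at most $\delta(n)$ for a suitable
$\delta$. This proves the first assertion.

It also shows that $H$ has polynomially many generators. By Hermann's theorem
again, the relations between them are generated in polynomially bounded
degrees. Hence the zeroth Fitting ideal of $H$ is generated in degrees at most
$\delta'(n)$ for a polynomial $\delta'$. If $H$ has finite length, this ideal
contains a power of $\mm$, and therefore contains $\mm^{r\delta'(n)}$. So
$H=H_{\le\delta(n)+r\delta'(n)}$.
\end{proof}

\section{Three-dimensional local base rings}

A module over a complete local ring involves infinitely many coefficients. We
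shall see that in dimension $3$ the power series can be replaced by algebraic
ones without changing the nonvanishing set in large degrees. The reason is
that the vanishing of $H^2_\mm$ can be read off from a hypersurface section.

\begin{Lemma}\label{section}
Let $(A,\mm)$ be a regular local ring, $E$ a finitely generated $A$-module
with no associated prime of dimension at most $1$, and $z\in\mm$ a
nonzerodivisor on $E$. Then
\[
\ell(H^1_\mm(E/zE))\ge\ell(H^0_\mm(E/zE)),
\]
with equality if and only if $H^2_\mm(E)=0$.
\end{Lemma}

\begin{proof}
By local duality $H^1_\mm(E)$ has finite length. The exact sequence
\[
0\to H^0_\mm(E/zE)\to H^1_\mm(E)\xrightarrow{z}H^1_\mm(E)\to H^1_\mm(E/zE)
\to(0:_{H^2_\mm(E)}z)\to0
\]
shows that the difference of the two lengths is the length of the last term.
That term is zero only if $H^2_\mm(E)=0$.
\end{proof}

We also need a graded form of a result of Eisenbud \cite{Ei}. A complex is
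called acyclic if it is exact in positive homological degrees.

\begin{Lemma}\label{perturb}
Let $(A,\mm)$ be a Noetherian local ring and $(K,\partial)$ a finite acyclic
complex of finitely generated graded free $A[y]$-modules. There is an integer
$t$ such that every graded complex $(K,\partial')$ with
$\partial'\equiv\partial\pmod{\mm^t}$ is acyclic.
\end{Lemma}

\begin{proof}
By the Artin--Rees lemma there is $c$ with
$\partial K\cap\mm^{a+c}K\subset\partial(\mm^aK)$ for all $a\ge0$. Take
$t=c+1$. Let $j>0$ and $\xi\in\mm^aK_j$ with $\partial'\xi=0$. Then
$\partial\xi=\partial\xi_1$ for some $\xi_1\in\mm^{a+1}K_j$, and
$\xi-\xi_1=\partial\eta$ for some $\eta\in\mm^{\max(a-c,0)}K_{j+1}$. Thus
$\xi-\partial'\eta\in\mm^{a+1}K_j$. Iterate, and apply Krull's intersection
theorem in each degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}, (d)$\Rightarrow$(a)]
Let $\Sigma=\Sigma^i(M)$, where $R_0$ is local of dimension at most $3$ with
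residue field $k$. We may ignore finitely many $n$, and we may assume that
$\Sigma$ is neither finite nor cofinite. By flat base change we may assume
that $R_0$ is complete. Then it is a quotient of $A=W[[x_1,\dots,x_r]]$, where
$W=k$ if $R_0$ contains a field and $W=W_k$ otherwise. We take $r\ge3$ and put
$d=\dim A$.

\medskip
\emph{Step 1. There is a finitely generated graded $A[y]$-module $N$, all of
whose associated primes in $A$ have dimension $3$, such that for $n\gg0$ we
have $n\in\Sigma$ if and only if $H^2_\mm(N_n)\ne0$.}

Dividing $A$ by a regular sequence, we get a $3$-dimensional Gorenstein ring
$\bar A$ which maps onto $R_0$. View $M$ as an $\bar A[y]$-module, let
$G^\bullet$ be as in Lemma~\ref{duality}, and put
\[
j=s-i,\qquad E=H^j(G^\bullet),\qquad N=\Coker(G^j\to G^{j+1}).
\]
The support of $E_n$ is independent of $n$ for $n\gg0$. If it contained a
minimal prime $\pp$ of $\bar A$, then $\Sigma$ would be cofinite, because
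$\bar A_\pp$ is self-injective. Hence $\Hom(E_n,\bar A)=0$ for $n\gg0$. A
linear form on $G^j_n$ which kills the boundaries then kills the cycles, so
\[
H^i_Q(M)_{-n}\cong\Ext^1_{\bar A}(N_n,\bar A).
\]
This module is Matlis dual to $H^2_\mm(N_n)$.

Let $N'\subset N$ be the graded submodule of elements whose support over $A$
has dimension at most $2$. Then $H^1_\mm(N_n/N'_n)$ has finite length. If
$\dim N'_n=2$ for $n\gg0$, then $H^2_\mm(N'_n)$ has infinite length, and again
$\Sigma$ is cofinite. So $\dim N_n'\le1$ for $n\gg0$, and we may replace $N$
by $N/N'$.

\medskip
\emph{Step 2. Choice of nonzerodivisors.} The set $\Ass_AN$ is finite. Choose
a system of parameters $z_1,\dots,z_d$ of $A$ such that each $z_j$ is a
nonzerodivisor on $N$.

Choose another nonzerodivisor $z\in\mm$ on $N$. If $W=W_k$, we take $z=p+z'$,
where $z'\in\mm$ lies in exactly those primes of $\Ass_AN$ which do not
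contain $p$. Then $p$ lies in every prime of the support of $N/zN$, so
\begin{equation}\label{ptorsion}
p^eN\subset zN\quad\text{for some $e$}.
\end{equation}

Let $F$ be a finite graded free resolution of $N$ over $A[y]$, and let
$\Omega=\Coker(F_{d-2}\to F_{d-3})$. For $\pp\in\Ass_AN$ the ring $A_\pp$ is
regular of dimension $d-3$, so $\Omega_\pp$ is flat over it. Flatness of a
finitely presented module over a filtered limit of base rings holds at a
finite stage \cite[11.2.6]{EGA}. Hence $\Omega_g$ is flat over $A$ for some
$g\in A$ which is a nonzerodivisor on $N$.

\medskip
\emph{Step 3. Algebraization.} Let $A_0=W[x_1,\dots,x_r]$. This ring is
excellent, so by Popescu's theorem \cite{P} the ring $A$ is a filtered direct
limit of smooth $A_0$-algebras. Thus there are a smooth $A_0$-algebra $T$ and
an $A_0$-homomorphism $\varphi\colon T\to A$ such that the graded complex $F$
and the elements $z,g$ come from $T$. We can arrange that (\ref{ptorsion}),
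when $W=W_k$, and the flatness of $\Omega_g$ hold for the corresponding
cokernels over $T$. After inverting an element outside $\varphi^{-1}(\mm)$, we
may assume that $T$ is \'etale over a polynomial ring $A_0[w_1,\dots,w_h]$.

For every $c\in A^h$ with $c\equiv\varphi(w)\pmod\mm$, there is a unique
$A_0$-homomorphism $\varphi_c\colon T\to A$ with $\varphi_c(w)=c$ and
$\varphi_c\equiv\varphi\pmod\mm$. Uniqueness also holds over $A/\mathfrak b$
for any ideal $\mathfrak b\subset\mm$, so
\begin{equation}\label{congruent}
c\equiv c'\pmod{\mathfrak b}\quad\Longrightarrow\quad
\varphi_c\equiv\varphi_{c'}\pmod{\mathfrak b}.
\end{equation}
Let $F^c$ be the complex obtained by base change along $\varphi_c$, and let
$N^c=H_0(F^c)$.

Apply Lemma~\ref{perturb} to $F$ and to the mapping cones of multiplication by
$z,g,z_1,\dots,z_d$ on $F$. We find $t\ge1$ such that, whenever
$c\equiv\varphi(w)\pmod{\mm^t}$, the complex $F^c$ resolves $N^c$ and each of
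$\varphi_c(z),\varphi_c(g),z_1,\dots,z_d$ is a nonzerodivisor on $N^c$. An
associated prime $\pp$ of $N^c_n$ then does not contain $\varphi_c(g)$. So
$(N^c_n)_\pp$ has projective dimension at most $d-3$, and $\pp$ has height at
most $d-3$ by the Auslander--Buchsbaum formula. Thus Lemma~\ref{section}
applies to all these modules $N^c_n$.

The ideal $(z_1,\dots,z_d)\mm^t$ is $\mm$-primary and $A_0$ is dense in $A$.
Hence there are $c_0=\varphi(w),c_1,\dots,c_d\in A^h$ with
\[
c_j-c_{j-1}\in z_j\mm^tA^h\quad(1\le j\le d),\qquad c_d\in A_0^h.
\]
By (\ref{congruent}), the graded modules $N^{c_{j-1}}$ and $N^{c_j}$ are
isomorphic modulo $z_j$. By Lemma~\ref{section}, $H^2_\mm(N^{c_{j-1}}_n)$ and
$H^2_\mm(N^{c_j}_n)$ vanish for the same $n$. So we may replace $N$ by
$N^{c_d}$ and $z$ by $\varphi_{c_d}(z)$.

The map $\varphi_{c_d}$ factors through a local ring $A'$ of the \'etale
$A_0$-algebra $T/(w-c_d)$. The ring $A'$ has residue field $k$ and completion
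$A$. We may therefore regard $N$ as an $A'[y]$-module and $z$ as an element of
$A'$. If $W=W_k$, then (\ref{ptorsion}) still holds.

\medskip
\emph{Step 4. Linear algebra.} Let $\Lambda=k$ if $W=k$, and $\Lambda=W_k/p^e$
otherwise. Since $A'$ is essentially of finite type over $W$ with residue
field $k$, we can view $N/zN$ as a finitely generated graded $D[y]$-module.
Here $D$ is the localization of a polynomial ring $\Lambda[\xi_1,\dots,\xi_u]$
at the maximal ideal containing the variables. It is Gorenstein of dimension
$u$. Put
\[
P(n)=\ell(H^0_\mm(N_n/zN_n)),\qquad \bar N=(N/zN)/H^0_\mm(N/zN),
\]
and $E_n=\Ext_D^{u-1}(\bar N_n,D)$. The module $H^0_\mm(N/zN)$ is finitely
generated and killed by a power of $\mm$, so $P(n)$ is eventually a
polynomial. By Lemma~\ref{section} and local duality, $H^2_\mm(N_n)\ne0$ if
and only if $\ell(E_n)>P(n)$.

Let $\qq=(\xi_1^{P(n)+1},\dots,\xi_u^{P(n)+1})$. If
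$\ell(E_n/\qq E_n)\le P(n)$, then $\mm^jE_n=\mm^{j+1}E_n$ for some
$j\le P(n)$, and so $\qq E_n=0$ by Nakayama's lemma. Therefore
\[
H^2_\mm(N_n)\ne0\quad\Longleftrightarrow\quad\ell(E_n/\qq E_n)>P(n).
\]
As $H^0_\mm(\bar N_n)=0$, we have $\Ext^j_D(\bar N_n,D)=0$ for $j\ge u$.
Dividing by the generators of $\qq$ one at a time gives
\[
E_n/\qq E_n\cong\Ext_D^{u-1}(\bar N_n,D/\qq).
\]
Compute this module from a fixed graded free resolution, over
$\Lambda[\xi][y]$, of a finitely generated module which localizes to $\bar N$.
In the bases given by monomials in $\xi$ and $y$, it is the homology of two
uniform sequences of matrices over $\Lambda$. By Lemma~\ref{closure},
$\max(\ell(E_n/\qq E_n)-P(n),0)$ is a nullity function. Its support agrees
with $\Sigma$ for $n\gg0$.
\end{proof}

\section{Periodicity for modules of dimension four}

The ring in the main theorem of \cite{CH} is a finitely generated bigraded
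module of dimension $4$ over a ring $k[x_1,x_2,x_3][y]$. We show that in
characteristic $0$ this dimension cannot be kept in Theorem~\ref{main}(1), and
that the dimension $5$ of Example~\ref{squares} is the least possible.

We use a theorem of Cutkosky and Srinivas \cite{CS}: in characteristic $0$, if
a cyclic subgroup is dense in a connected commutative algebraic group, then so
is each of its infinite subsets. Consequently, for any element $\gamma$ of a
commutative algebraic group, the set of $n$ for which $\gamma^n$ lies in a
given constructible subset is eventually periodic.

\begin{Proposition}
Suppose that $k$ has characteristic $0$, and let $N$ be a finitely generated
bigraded $k[x_1,x_2,x_3][y]$-module with $\dim N\le4$. Then
$\{n:H^2_\mm(N_n)\ne0\}$ is eventually periodic.
\end{Proposition}

\begin{proof}
We may assume that $k$ is algebraically closed and, as at the end of Step~1,
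that $N$ is torsion-free over $k[x_1,x_2,x_3]$. Over the complement of a
finite subset of $\PP^2$, the sheaf of $N$ on $\PP^2\times\PP^{s-1}$ is flat
and its support is finite. Restrict it to a line $z=0$ which misses this
subset. We obtain a sheaf $\mathcal G$, zero or of pure dimension one, on a
projective curve $Y$ (possibly reducible and nonreduced) with a finite map
$\pi\colon Y\to\PP^1$. Let $\mathcal L=\OO_Y(0,1)$. For $n\gg0$ the sheaf of
$N_n/zN_n$ is
\[
\pi_*(\mathcal G\otimes\mathcal L^n)\cong\bigoplus_j\OO(a_j(n)),
\qquad a_1(n)\ge a_2(n)\ge\cdots.
\]
The Hilbert series of $N_n/zN_n$ is $K_n(t)/(1-t)^2$, where for $n\gg0$ the
numerator is given by a fixed element of $\mathbb Q[n,t,t^{-1}]$. Comparing it
with the series $\sum_jt^{-a_j(n)}/(1-t)^2$ of the module of twisted sections,
we find
\[
\ell(H^1_\mm(N_n/zN_n))-\ell(H^0_\mm(N_n/zN_n))
=\tfrac12\Bigl(\sum_ja_j(n)(a_j(n)+1)-K_n''(1)\Bigr).
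\]
By Lemma~\ref{section} it suffices to show that the $a_j(n)$ are eventually
quasi-polynomials.

Call $\deg\mathcal L/\deg\pi^*\OO(1)$, computed on an irreducible component of
$Y$, the slope of that component. Suppose first that all slopes equal $\mu$,
and choose a positive integer $q$ with $q\mu\in\ZZ$. Then
$\gamma=\mathcal L^q\otimes\pi^*\OO(-q\mu)$ has degree $0$ on every component,
so it lies in the algebraic group $\Pic^0(Y)$. For $0\le a<q$, the splitting
type of $\pi_*(\mathcal G\otimes\mathcal L^a\otimes\mathcal P)$ is a
constructible function of $\mathcal P\in\Pic^0(Y)$. Hence $a_j(n)-\mu n$ is
eventually periodic.

In general, filter $\mathcal G$ by the subsheaves of sections supported on the
components of slope at least $\mu$, for the various $\mu$. Each quotient is
pure and has a single slope, so the previous case applies to it. For $n\gg0$
the induced filtration of $\pi_*(\mathcal G\otimes\mathcal L^n)$ splits,
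because $\Ext^1(\OO(b),\OO(a))=0$ on $\PP^1$ for $a\ge b$. This completes the
proof.
\end{proof}

\end{document}
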